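\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\op}[1]{\medskip\noindent\underline{\textsc{#1:}}}

\title{Coloring Dynamic Intervals:\\ Algorithms and Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Interval coloring asks to assign few colors to a set of intervals so that overlapping intervals differ in color. The optimum equals the clique number $\omega$. In the fully dynamic version, intervals are inserted and deleted, and an explicit coloring has to be kept up to date. The best known constant-factor algorithm uses $3\omega-2$ colors and needs $O(\Delta^2\log n)$ time per deletion, where $n$ bounds the number of intervals and $\Delta$ is the maximum degree.

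We determine how many colors are needed with polylogarithmic update time. We give a deterministic algorithm that uses $(2+\eps)\omega+\log n/\log\log n$ colors and has amortized update time $(\eps^{-1}\log n)^{O(1)}$, for all values of $\omega$ and $\Delta$. We then prove unconditional lower bounds for both terms. A factor of $2-\eps$ forces polynomially many recolorings per update, even for randomized algorithms against an oblivious adversary. For deterministic algorithms, every constant factor below $3$ requires an additive term of $\Omega(\log n/\log\log n)$.
\end{abstract}

\section{Introduction}

\textsc{Interval Coloring} is a basic model of resource allocation. Each interval is a reservation with fixed start and end, and each color is a machine, a room, or a wavelength on an optical line. Reservations that overlap need different resources. If all intervals are known, a left-to-right sweep colors them with $\omega$ colors, where $\omega$ is the largest number of intervals through a point, and this is optimal.

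Reservations, however, are made and cancelled over time. A \emph{fully dynamic} algorithm must have a proper coloring ready after every insertion and deletion, and it may recolor old intervals to this end. It should use few colors and have small update time. In particular it should have small \emph{recourse}, that is, recolor few intervals per update. One update can create or destroy a linear number of edges even when $\omega=2$, so algorithms for edge updates in general graphs do not give sublinear bounds. This paper answers the following question: which approximation factor can be maintained for arbitrary intervals in polylogarithmic update time?

\paragraph{Related Work.}
Without deletions and recolorings, $3\omega-2$ colors are necessary and sufficient, by a theorem of Kierstead and Trotter~\cite{KT}. Girish Raguvir, Kashyop, and Narayanaswamy~\cite{GKN} maintain $3\omega-2$ colors in the fully dynamic setting, with $O(\log n+\Delta\log\omega)$ time per insertion and $O(\Delta^2\log n)$ time per deletion. They leave open, already for insertions, whether recoloring can reduce the number of colors. For insertions only, Bosek et al.~\cite{BDFPZ} color $k$-colorable interval graphs with $2k$ colors and $O(\log n)$ amortized recourse. For \emph{unit} intervals they also handle deletions, with $k+1$ colors and $O(k^2)$ recourse. Bosek and Zych-Pawlewicz~\cite{BZ} color unit intervals with exactly $k$ colors and $O(k^7\log n)$ amortized recourse under insertions, and they show that deletions raise this cost to $\Omega(n)$.

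For general graphs, Barba et al.~\cite{Barba} and Solomon and Wein~\cite{SW} give trade-offs between colors and recourse. These do not yield a constant factor with polylogarithmic recourse, and this is impossible already for forests~\cite{Barba}. De Berg et al.~\cite{CF} study similar trade-offs for conflict-free colorings of intervals. To our knowledge, no fully dynamic constant-factor algorithm with polylogarithmic update time was known for properly coloring arbitrary intervals.

\paragraph{Results and Organization.}
Let $R\ge2$ be an integer parameter. In Section~\ref{sec:small} we maintain $2\omega+\log_R n$ colors in $O(R\omega^8\log n)$ worst-case update time. The Kierstead--Trotter algorithm splits the intervals into $\omega$ levels and gives three colors to a level. We keep the levels consistent with containment. This makes all repairs local, and it lets the levels share $\log_R n$ third colors.

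In Section~\ref{sec:large} we remove the dependence of the update time on $\omega$. The result is our main algorithm (Theorem~\ref{thm:main}), which uses $(2+\eps)\omega+\log_R n$ colors and has amortized update time $R\cdot(\eps^{-1}\log n)^{O(1)}$. Here $\omega$ is the \emph{current} clique number. With suitable parameters the update time is polylogarithmic and the number of colors never exceeds the bound of~\cite{GKN} (Corollary~\ref{cor:main}).

Section~\ref{sec:lower} contains the lower bounds. The factor $2$ is optimal, also for randomized algorithms (Theorem~\ref{thm:two}). The additive term is optimal up to a constant factor for deterministic algorithms (Theorem~\ref{thm:add} and Corollary~\ref{cor:tight}).

\section{Model and Notation}

Let $S$ be an initially empty multiset of closed intervals that changes by single insertions and deletions. The algorithm knows a bound $n\ge4$ on $|S|$, and it accesses endpoints only by comparisons. We write $\omega$ for the current clique number. In a bound on the cost of an update, $\omega$ is the larger of the values before and after it. The \emph{span} of a connected family of intervals is their union. Logarithms without a base are binary.

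Colorings are explicit: every interval stores a positive integer, and intersecting intervals store different integers after every update. An algorithm \emph{uses $K$ colors} if these integers are at most $K$. It has \emph{amortized recourse $R$} if any $T$ updates cause at most $RT+O(1)$ recolorings, where the additive constant may depend on $n$. For a randomized algorithm we require this in expectation, for every update sequence fixed in advance. Each recoloring takes time, so lower bounds on recourse also bound the update time.

\section{Algorithms for Small Clique Number}\label{sec:small}

In this section we treat all endpoints as distinct. At equal coordinates, left endpoints precede right endpoints, and further ties are broken by identifiers. This symbolic perturbation preserves the intersection graph. Moreover, if a perturbed interval contains another interval or an endpoint, then the same holds without the perturbation.

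\subsection{Levels with $O(\omega^3\log n)$ Update Time}

Every interval $I$ gets a \emph{level} $\ell(I)\ge1$. Let $\dep_m(x)$ be the number of intervals of level at most $m$ that contain the point $x$. We maintain three invariants.
\begin{enumerate}
\item[(L1)] $\dep_m(x)\le m$ for all $m$ and $x$.
\item[(L2)] Every interval of level $m$ contains a \emph{witness}, a point $x$ with $\dep_{m-1}(x)=m-1$.
\item[(L3)] If $J\subsetneq I$, then $\ell(J)<\ell(I)$.
\end{enumerate}
The first two, and the next lemma, go back to Kierstead and Trotter~\cite{KT}. Witnesses play a role similar to the supporting line segments of~\cite{GKN}. The additional invariant (L3) is what limits the effect of an update.

\begin{lemma}\label{lem:paths}
All levels are at most $\omega$, and level $1$ is an independent set. If the intervals of one level are sorted from left to right, then only consecutive ones can intersect. In particular, a point lies in at most two intervals of each level.
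\end{lemma}
\begin{proof}
Let $x$ be a witness of an interval $J$ of level $m$. Then $x$ lies in $m$ intervals, so $m\le\omega$. By (L1), it lies in no other interval of level $m$. By (L3), the left and the right endpoints of a level appear in the same order. If an interval before $J$ met an interval after $J$, the two would cover $J$ and hence $x$, which is impossible. The claim about level $1$ is (L1) for $m=1$.
\end{proof}

To \emph{drop} an interval $I$, we decrease $m=\ell(I)$ by one as long as $m>1$ and $\dep_{m-1}(x)<m-1$ for all $x\in I$. One such step increases $\dep_{m-1}$ by one on $I$ and changes no other depth. So a drop preserves (L1) and all witnesses of other intervals, and afterwards $I$ has a witness.

A drop also preserves (L3), provided that every $J\subsetneq I$ has a witness. Indeed, that witness $x$ satisfies $\dep_{\ell(J)}(x)=\ell(J)$, so $I$ cannot enter level $\ell(J)$.

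\op{Deletion} We remove $I$. Then we drop all intervals that contain an endpoint of $I$, in increasing order of their right endpoints.

\op{Insertion} Let $U$ be the set of intervals that contain the new interval $I$. We delete the members of $U$ one by one, as above. Then we add the members of $U\cup\{I\}$ in increasing order of their right endpoints. Each is placed one above the highest occupied level and is dropped.

\begin{lemma}\label{lem:levels}
Both operations restore (L1)--(L3). In an update of $I$, every interval that is inserted, deleted, or moved to another level contains an endpoint of some interval $J\supseteq I$, where $J=I$ is allowed. There are at most $2\omega^2$ such intervals.
\end{lemma}
\begin{proof}
Removing $I$ preserves (L1) and (L3). An interval that loses a witness meets $I$ and has a higher level. By (L3) it is not contained in $I$, so it contains an endpoint of $I$ and is dropped. The order of the drops ensures that all intervals inside the one being dropped already have witnesses.

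Consider the moment when a member of $U\cup\{I\}$ is added. Any interval containing it belongs to $U$ and has a larger right endpoint, so it is still absent. Hence the initial placement satisfies (L1) and (L3), and the drop establishes (L2).

The second claim follows from the description of the operations. At most $\omega$ intervals contain $I$, and each of their endpoints lies in at most $\omega$ intervals.
\end{proof}

\paragraph{Running Time.}
Like the maximal independent set algorithm of Bhore, Li, and N\"ollenburg~\cite{BLN}, the repair uses range queries and never stores the graph. We keep all endpoints in a balanced search tree. For each $m$, give weight $+1$ to the left and $-1$ to the right endpoints of the intervals of level at most $m$. A node stores the total weight and the maximum prefix sum of its subtree, for all $m$ up to the largest level in that subtree. Then the maximum of $\dep_m$ over an interval takes $O(\log n)$ time, and setting a level takes $O(\omega\log n)$ time.

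A drop finds its final level with $O(\omega)$ queries and then sets it once. A standard augmented search tree reports the intervals through a point in $O(\omega\log n)$ time. An update makes $O(\omega^2)$ drops, so it takes $O(\omega^3\log n)$ time.

\subsection{$(2\omega+\log_R n)$-Coloring with $O(R\omega^8\log n)$ Update Time}

Each level is a union of paths, but joining two long paths can force one of them to be recolored. We therefore cut the paths into short pieces and color the cutting intervals from a common palette.

Let $\lambda=\lfloor\log_R n\rfloor$ and $g_m=4Rm^2+2$. A \emph{chunk} on level $m\ge2$ is a set of $g_m$ consecutive intervals of that level that form a path. All its members except the first and the last are \emph{inner}. On each level $m\ge2$ we maintain a maximal family of chunks without common members. Each chunk $X$ of the family has a \emph{rank} $r(X)\ge1$ and a distinguished inner member, its \emph{separator}, which has the same rank. We require the following.
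\begin{enumerate}
\item[(S1)] The separator of $X$ meets no separator of rank $r(X)$ on a lower level.
\item[(S2)] If $r(X)>1$, then every inner member of $X$ meets a separator of rank $r(X)-1$ on a lower level.
\end{enumerate}
To \emph{settle} $X$, we find the smallest $j$ such that some inner member meets no separator of rank $j$ on a lower level. That member becomes the separator, and $r(X)=j$. This establishes (S1) and (S2) for $X$.

\begin{lemma}\label{lem:rank}
A chunk on level $m$ has rank at most $\min\{m-1,\lambda\}$.
\end{lemma}
\begin{proof}
The bound $m-1$ follows from (S2) by induction, since level $1$ has no separators.

Let $N_j$ be the number of chunks of rank $j$, and let $j\ge2$. Give weight $1/(4Rm^2)$ to every inner member of a rank-$j$ chunk on level $m$. The total weight is $N_j$. By (S2), each weighted interval meets a separator of rank $j-1$ on a lower level. By (L3) it is not contained in that separator, so it contains one of its endpoints. By Lemma~\ref{lem:paths}, the intervals through one point weigh at most $\sum_{m\ge2}2/(4Rm^2)<1/(2R)$. Thus $N_j\le N_{j-1}/R$. Since $N_1\le n/R$, we get $N_j\le n/R^j$.
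\end{proof}

Removing the separators splits a level $m\ge2$ into paths, which we call \emph{pieces}. A piece consists of at most two partial chunks and fewer than $g_m$ other intervals, so it has fewer than $3g_m$ members.

Level $1$ gets the color $a_1$. Each piece on level $m$ is colored alternately with $a_m$ and $b_m$. Separators of rank $j$ get the color $e_j$. This coloring is proper: separators on one level are disjoint because they are inner members, and (S1) covers different levels. We number the colors in the order
\[
a_1,\quad a_2,b_2,e_1,\quad a_3,b_3,e_2,\quad\ldots,
\]
leaving out $e_j$ for $j>\lambda$. By Lemmas~\ref{lem:paths} and~\ref{lem:rank}, only the first $2\omega-1+\min\{\omega-1,\lambda\}$ colors occur.

\op{Insertion/Deletion} We first update the levels. Let $F$ be the set of intervals that were inserted, deleted, or moved. We dissolve every chunk that has a member in $F$. The other chunks \emph{survive}, and they are still chunks by Lemma~\ref{lem:paths}. We then add new chunks greedily until the families are maximal again.

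The dissolved and the new chunks are called \emph{seeds}. A chunk is \emph{dirty} if it is a seed, or if its span meets the span of a dirty chunk on a lower level. We settle all dirty chunks of the new families, from the lowest level upwards, and color their separators. Finally, we color the members of $F$ on level $1$, and we recolor every piece that contains a member of $F$ or a former separator.

This restores (S1) and (S2), because no lower separator meeting the span of a non-dirty chunk has changed. Every piece that is not recolored is part of an old piece, so its coloring remains proper.

\begin{lemma}\label{lem:dirty}
An update has $O(\omega^4)$ dirty chunks.
\end{lemma}
\begin{proof}
At most $|F|$ chunks are dissolved. Their members outside $F$ form at most $2|F|$ runs of consecutive intervals. Each run is shorter than a chunk, so it shares members with at most two new chunks. By the maximality of the old families, every new chunk contains a member of $F$ or of a run. Hence the number $z$ of seeds is at most $6|F|\le12\omega^2$.

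Next we show that the span of a dirty chunk $Y$ on level $m$ meets at most three surviving chunks on any level $m'>m$. We argue in the old state if $Y$ is dissolved, and in the new state otherwise. Mark the two ends of the span and one common point of each two consecutive members of $Y$. The segment between two neighboring marks lies in a member of $Y$. So by (L3), every interval of level $m'$ that meets the span contains a mark. There are at most $2(g_m+1)<2g_{m'}$ such intervals. They are consecutive on their level, so they belong to at most three chunks.

Let $Z_m$ be the union of the spans of the dirty chunks on levels at most $m$. Each component of $Z_m$ contains the span of a seed, so there are at most $z$ components. The span of a surviving dirty chunk on level $m$ either lies in $Z_{m-1}$ or contains an end of one of its components. For each of the at most $2z$ ends, it suffices to keep the span that reaches farthest outwards. By induction, $Z_m$ is the union of the spans of at most $z+2zm$ dirty chunks on levels at most $m$. Therefore level $m+1$ has at most $3z(2m+1)$ surviving dirty chunks. Summing over the levels gives $O(z\omega^2)=O(\omega^4)$.
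\end{proof}

\paragraph{Running Time.}
We store the intervals and the chunks of each level in balanced search trees. The new chunks are found by scanning each run and each member of $F$, together with $g_m$ intervals on either side. The dirty chunks are found by one query per dirty chunk and higher level.

For each pair of a level and a rank, a further tree stores the separators. Settling a chunk tests $O(R\omega^2)$ members against $O(\omega^2)$ trees. By Lemma~\ref{lem:dirty}, this takes $O(R\omega^8\log n)$ time in total. We recolor $O(\omega^4)$ separators and pieces, and a piece has $O(R\omega^2)$ members. We obtain the following.

\begin{theorem}\label{thm:small}
For every integer $R\ge2$, a deterministic algorithm colors a fully dynamic set of intervals with $2\omega-1+\min\{\omega-1,\lfloor\log_R n\rfloor\}$ colors. In the worst case, an update takes $O(R\omega^8\log n)$ time and recolors $O(R\omega^6)$ intervals.
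\end{theorem}

\section{Algorithms for Arbitrary Clique Number}\label{sec:large}

We now reduce the general problem to instances of polylogarithmic clique number. First we enlarge the intervals so that few \emph{distinct} intervals pass through any point. Then we color equal intervals in bundles of geometrically growing sizes. Fix $0<\eps\le1$ and put $\delta=\eps/22$.

\subsection{Rounding with $O(\log^2 n)$ Update Time}

Let $h=(\lceil\log n\rceil+1)^2$, $q=\lceil2h/\delta\rceil$, and $D=hq^2$. Following the logarithmic method~\cite{BS}, we partition $S$ into sets $S_0,\ldots,S_{\lceil\log n\rceil}$ with $|S_i|\le2^i$.

When $S_i$ is built, we split it into cliques as in an interval tree~\cite{CG}. The intervals through a median endpoint form one clique, and we recurse on the intervals to its left and to its right. Cliques at the same recursion depth have disjoint spans. Hence every point lies in the initial spans of at most $h$ cliques in total.

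To \emph{round} a clique with $m$ members, we sort their left endpoints and cut this list into at most $q$ groups of size at most $\lceil m/q\rceil$. Each left endpoint moves to the leftmost one of its group. Right endpoints move to the right in the same way. Rounding always starts from the original intervals, and every clique is rounded when it is created. Let $\widetilde S$ be the multiset of rounded intervals and $\widetilde\omega$ its clique number. A proper coloring of $\widetilde S$ is also proper for $S$.

\op{Insertion} We find the smallest $i$ with $1+\sum_{j\le i}|S_j|\le2^i$. We rebuild $S_i$ from $S_0,\ldots,S_i$ and the new interval, and we empty the smaller sets.

\op{Deletion} We remove the interval from its clique. If the clique has lost more than half of its members since it was last rounded, we round it again.

\medskip
In both cases we change $\widetilde S$ by single updates, with all deletions before all insertions.

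\begin{lemma}\label{lem:round}
After every update of $S$ we have $\widetilde\omega\le(1+\delta)\omega$. At all times, $|\widetilde S|\le n$ and every point lies in at most $D$ distinct intervals of $\widetilde S$. An update of $S$ takes $O(\log^2n)$ amortized time and causes $O(\log n)$ amortized updates of $\widetilde S$.
\end{lemma}
\begin{proof}
A clique yields at most $q^2$ distinct intervals, all inside its initial span. This gives the bound $D$.

Suppose that a clique had $m$ members when it was last rounded. At least half of them remain, so $m\le2\omega$. A point to the left of the common intersection can be newly covered only by members of a single group, and the first member of that group does not move. The right side is symmetric. So the clique adds at most $\lceil m/q\rceil-1\le2\omega/q$ to the depth of any point. All cliques together add at most $2h\omega/q\le\delta\omega$.

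When $S_i$ is rebuilt, the minimality of $i$ implies that more than $2^{i-1}$ of its members are new or come from smaller sets. This happens $O(\log n)$ times to each interval. Repeated roundings are charged to deletions. The time per rounded interval is $O(\log n)$.
\end{proof}

\subsection{$((2+\eps)\omega+\log_R n)$-Coloring with Polylogarithmic Update Time}

We call the distinct intervals of $\widetilde S$ \emph{types} and write $\mu(B)$ for the multiplicity of a type $B$. Set
\[
P=\lceil D/\delta\rceil,\quad Q=4D^2+1,\quad L=(P+2D)Q,\quad \sigma=\lfloor\log_Q n\rfloor,\quad w_s=Q^s .
\]
For each \emph{scale} $s=0,\ldots,\sigma$ we run an instance $A_s$ of the algorithm of Theorem~\ref{thm:small}. It holds $c_s(B)$ \emph{copies} of each type $B$, and each copy stands for $w_s$ intervals. A copy in $A_s$ is \emph{kept} if $s=0$ or if its level exceeds $P$. Let $\kappa_s(B)$ be the number of kept copies of $B$ in $A_s$. Whatever is not kept is passed to the next smaller scale, so scale $s$ is responsible for
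\[
\mu_s(B)=\mu(B)-\sum_{s'>s}w_{s'}\kappa_{s'}(B)
\]
intervals of type $B$. We maintain
\begin{equation}\label{eq:inv}
c_0(B)=\mu_0(B),\qquad 0\le\mu_s(B)-w_sc_s(B)<2w_s\quad\text{for }s\ge1 .
\end{equation}
If \eqref{eq:inv} holds on all scales above $s$, then $\mu_s(B)\ge0$.

\begin{lemma}\label{lem:L}
If \eqref{eq:inv} holds on the scales $s,\ldots,\sigma$, then $A_s$ has at most $n$ copies and clique number at most $L$.
\end{lemma}
\begin{proof}
The first claim follows from $w_sc_s(B)\le\mu(B)$. It also shows that $A_\sigma$ has at most $n/w_\sigma<Q$ copies. For $s<\sigma$ we have
\[
\mu_s(B)=\bigl(\mu_{s+1}(B)-w_{s+1}c_{s+1}(B)\bigr)+w_{s+1}\bigl(c_{s+1}(B)-\kappa_{s+1}(B)\bigr).
\]
Sum this over the at most $D$ types through a point. The first terms contribute at most $2Dw_{s+1}$. By (L1), the second terms contribute at most $Pw_{s+1}$. Dividing by $w_s$ gives $L$.
\end{proof}

A kept copy of $B$ that has color $\gamma$ in $A_s$ provides $w_s$ \emph{slots} of type $B$, with the colors $(s,\gamma,1),\ldots,(s,\gamma,w_s)$. By \eqref{eq:inv}, there are exactly $\mu(B)$ slots of type $B$. We assign them bijectively to the intervals of that type. The resulting coloring is proper, because each $A_s$ is properly colored.

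The colors are numbered scale by scale. Scale $0$ gets the first $2L+\lambda$ numbers, in the order of Section~\ref{sec:small}. A scale $s\ge1$ gets $w_s$ numbers for each of $e_1,\ldots,e_\lambda,a_{P+1},b_{P+1},\ldots,a_L,b_L$, in this order.

\begin{lemma}\label{lem:colors}
The largest color in use is at most $(2+\eps)\omega+\lambda$.
\end{lemma}
\begin{proof}
If only scale $0$ has kept copies, then $A_0$ holds $\widetilde S$ and uses at most $2\widetilde\omega+\lambda$ colors.

Otherwise, let $t\ge1$ be the largest scale with a kept copy, and let $M$ be the highest level in $A_t$. Then $P<M\le\widetilde\omega/w_t$, and so $Dw_t\le\delta\widetilde\omega$. We have $Lw_s=(P+2D)w_{s+1}$ and $\lambda\le D$. Hence the largest color is at most
\begin{align*}
&(2L+\lambda)+\sum_{s=1}^{t-1}(2L-2P+\lambda)w_s+(2M-2P+\lambda)w_t\\
&\qquad=2Mw_t+4D\sum_{s=1}^{t}w_s+\lambda\sum_{s=0}^{t}w_s
\;\le\;2\widetilde\omega+10Dw_t\;\le\;(2+10\delta)\widetilde\omega .
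\end{align*}
In both cases the claim follows from Lemma~\ref{lem:round}, since $(2+10\delta)(1+\delta)\le2+\eps$.
\end{proof}

\op{Insertion/Deletion} An update of $\widetilde S$ changes one multiplicity by one. We go through the scales from $\sigma$ down to $0$. On scale $s$ we \emph{reset} every type $B$ that violates \eqref{eq:inv}, by setting
\[
c_0(B)=\mu_0(B)\qquad\text{or}\qquad c_s(B)=\max\bigl\{0,\lfloor\mu_s(B)/w_s-\tfrac12\rfloor\bigr\}\quad\text{for }s\ge1 .
\]
This restores \eqref{eq:inv} on scale $s$. A reset is carried out by single updates of $A_s$. We perform the decreasing resets first, so the bounds of Lemma~\ref{lem:L} also hold in between. At the end, every interval without a slot takes a free slot of its type.

One reset can cause resets on smaller scales. The base $Q$ is large enough to absorb this effect.

\begin{lemma}\label{lem:resets}
During $T$ updates of $\widetilde S$, the number $N_s$ of resets on scale $s$ is at most $4T/w_s$.
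\end{lemma}
\begin{proof}
By Lemma~\ref{lem:levels}, a reset of $B$ moves only copies whose type contains an endpoint of a type $B'\supseteq B$. Every copy present during an update has a type of the larger of the old and the new multiset $\widetilde S$. So there are at most $D$ choices for $B'$, and each endpoint lies in at most $D$ types. Thus a reset on scale $s$ changes $\kappa_s$ for at most $2D^2$ types, however many copies it inserts or deletes.

Initially, and after each reset of $B$ on a scale $s\ge1$, one of two cases holds. Either $\mu_s(B)-w_sc_s(B)$ lies in $[w_s/2,3w_s/2)$, or $c_s(B)=0$ and $\mu_s(B)<w_s/2$. Since $\mu_s(B)\ge0$ whenever scale $s$ is examined, $\mu_s(B)$ must change by more than $w_s/2$ before the next such reset. The same is clearly true for $s=0$.

Such a change requires more than $w_s/2$ updates of $\mu(B)$, or a change of $\kappa_{s'}(B)$ for some $s'>s$. Therefore
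\[
N_s\le\frac{2T}{w_s}+2D^2\sum_{s'>s}N_{s'} .
\]
By downward induction, the last term is at most $2D^2\cdot4T/((Q-1)w_s)=2T/w_s$.
\end{proof}

\paragraph{Running Time.}
We store the types in a search tree and test \eqref{eq:inv} only for types whose values $\mu$ or $\kappa_s$ have changed. A reset on scale $s$ makes at most $L$ updates of $A_s$. These take $O(RL^9\log n)$ time, which also bounds the number of changed copies. For each changed copy, its slots and the values $\mu_{s'}$ are updated in $O(w_s\log n)$ time. By Lemma~\ref{lem:resets}, an update of $\widetilde S$ takes $O(RL^9\log^3n)$ amortized time. Since $L=(\eps^{-1}\log n)^{O(1)}$, Lemmas~\ref{lem:round} and~\ref{lem:colors} give our main result.

\begin{theorem}\label{thm:main}
For every $0<\eps\le1$ and every integer $R\ge2$, a deterministic algorithm colors a fully dynamic set of intervals with at most $(2+\eps)\omega+\log_R n$ colors, in $R\cdot(\eps^{-1}\log n)^{O(1)}$ amortized update time.
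\end{theorem}

\begin{corollary}\label{cor:main}
A nonempty set of intervals can be kept colored with at most
\[
\min\Bigl\{3\omega-2,\ (2+\eps)\omega+\frac{\log n}{\log\log n}\Bigr\}
\]
colors in $(\eps^{-1}\log n)^{O(1)}$ deterministic amortized update time.
\end{corollary}
\begin{proof}
Take $R=\lceil\log n\rceil$, and decrease $\eps$ to $1/\log n$ if it is larger. Only the bound $3\omega-2$ needs an argument. If $\omega<1/\delta$, then $\widetilde\omega=\omega<P$. So only scale $0$ has kept copies, and Theorem~\ref{thm:small} applies. Otherwise $\omega\ge22\log n\ge44$, and $(2+\eps)\omega+\lambda\le(5/2+1/22)\omega\le3\omega-2$.
\end{proof}

\section{Lower Bounds for Dynamic Interval Coloring}\label{sec:lower}

In this section the algorithm is told a bound $k$ on the clique number and may use $K$ colors throughout. This only makes its task easier. The integer $R\ge1$ now denotes its amortized recourse.

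Both proofs use a step from the online lower bound of Kierstead and Trotter~\cite{KT}; see also Boyar et al.~\cite{Batch}. If two disjoint regions show the same colors, then overlapping long intervals above them need new colors. The difficulty here is that the algorithm may recolor the regions. We therefore count only colors that occur many times in a region. A \emph{window} is an open segment of the line reserved for one part of a construction.

\subsection{Polynomial Recourse for $(2-\eps)k$ Colors}

Let $d,m\ge1$ be integers, and put $\theta=4(R+1)m$ and $b=\theta m^2$. Let $k_i=\lceil k/2^{d-i}\rceil$ for $0\le i\le d$, and let $t_i=k_i-k_{i-1}$. Note that $t_i\le k_{i-1}$.

Take a complete $b$-ary tree of height $d$. Every node has a window that contains the disjoint windows of its children. A leaf holds $k_0$ equal intervals. The window of an inner node contains points $x_{-1}<x_0<\dots<x_m$. Its children form $m$ \emph{blocks} of $\theta m$ children each, and block $j$ lies between $x_{j-1}$ and $x_j$. A node of height $i$ draws $J\in\{1,\ldots,m\}$ uniformly at random and holds $t_i$ copies of each of $[x_{-1},x_{J-1}]$ and $[x_{J-1},x_J]$. By induction, the intervals of its subtree have clique number at most $k_i$. In total there are at most $2kb^d$ intervals.

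All intervals are inserted in round $0$. In every later round that is a multiple of $b^{d-i}$, each of the $b^{d-i}$ nodes of height $i$ deletes its intervals, draws $J$ again, and inserts the new ones. This sequence does not depend on the algorithm. The first $T$ rounds contain at most $4kT+O(1)$ updates.

\begin{lemma}\label{lem:two}
If $n\ge2kb^d$, then every randomized algorithm with amortized recourse $R$ has $K\ge2k-k_0-5dk/m$.
\end{lemma}
\begin{proof}
We may assume that $K\le2k$. A \emph{loss} is a recoloring or a deletion; it takes one color away from one interval. The first $T$ rounds contain at most $4(R+1)kT+O(1)$ losses in expectation. Let $f_i(\tau)$ be the expected number of colors in the subtree of a node of height $i$ after round $\tau$, averaged over these nodes.

Fix a node $v$ of height $i\ge1$, let $p=b^{d-i}$, and let $\tau\ge p$. Consider the coloring after round $\tau-p$. Let $C_j$ be the set of colors that occur in the subtrees of at least $\theta$ children in block $j$. The numbers of colors of these $\theta m$ subtrees sum to at most $\theta m|C_j|+\theta K$. So $|C_j|$ is at least their average minus $K/m$.

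Put $C_j'=C_j\cap\bigcup_{j'<j}C_{j'}$. The sets $C_j\setminus C_j'$ are disjoint, so their average size is at most $K/m$. The index $J$ that $v$ uses after round $\tau$ was drawn after round $\tau-p$ and is independent of all these sets. Hence the expectation of $|C'_J|$, averaged over $v$, is at least $f_{i-1}(\tau-p)-2K/m$.

After round $\tau-p$, a color of $C'_J$ occurs at least $\theta$ times in block $J$ and at least $\theta$ times in earlier blocks. Unless it suffers $\theta$ losses below $v$ in the next $p$ rounds, it still occurs in both places after round $\tau$. It then differs from the $2t_i$ distinct colors of the intervals of $v$. Let $W$ be the number of losses in these $p$ rounds. Averaging over the $p$ nodes of height $i$ gives
\[
f_i(\tau)\ge 2t_i+f_{i-1}(\tau-p)-\frac{2K}{m}-\frac{\mathbb E[W]}{p\theta}.
\]
Let $\bar f_i$ be the average of $f_i$ over the first $T$ rounds. When we sum over $\tau$, each loss is counted at most $p$ times. As $T\to\infty$, we get
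\[
\bar f_i\ge 2t_i+\bar f_{i-1}-\frac{2K}{m}-\frac{4(R+1)k}{\theta}-o(1)\ge 2t_i+\bar f_{i-1}-\frac{5k}{m}-o(1).
\]
The claim follows from $\bar f_0=k_0$, $\bar f_d\le K$, and $\sum_i t_i=k-k_0$.
\end{proof}

Choose $d=\lceil\log(4/\eps)\rceil$ and $m=\lceil20d/\eps\rceil$. For $k\ge4/\eps$ we have $k_0\le\eps k/2$, and Lemma~\ref{lem:two} gives $K\ge(2-3\eps/4)k$. So an algorithm with fewer colors must have $n<2kb^d\le2k(8m^3R)^d$.

\begin{theorem}\label{thm:two}
Fix $0<\eps\le1$ and let $k\ge4/\eps$. Every fully dynamic algorithm that colors intervals of clique number at most $k$ with at most $(2-\eps)k$ colors has amortized recourse $\Omega\bigl((n/k)^{1/\lceil\log(4/\eps)\rceil}\bigr)$. This includes randomized algorithms against an oblivious adversary.
\end{theorem}

Taking $k=\lceil\sqrt n\,\rceil$ shows that no polylogarithmic additive term makes a constant factor below $2$ possible with subpolynomial recourse.

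\subsection{The Additive Term for Deterministic Algorithms}

Against a deterministic algorithm, the adversary can react to the coloring. Let $k\ge2$ and $K\le3k$. A \emph{$(j,c)$-strategy} inserts and deletes its own intervals in a given window and keeps their clique number at most $j$. It can be \emph{called} whenever its intervals show fewer than $c$ colors, and it then makes a nonempty finite sequence of updates. Its \emph{size} is the largest number of intervals it ever holds.

A strategy has \emph{rate} $\beta$ if the number of its updates is always at most a constant plus $\beta$ times the number of recolorings of its intervals. This must hold for every way of keeping them properly colored with $K$ colors, including recolorings between calls. Inserting a single interval is a $(1,1)$-strategy of size $1$ and rate $0$. Set $\rho=4kR$.

\begin{lemma}\label{lem:step}
Suppose that there is a $(j,c)$-strategy of size $N$ and rate $\beta\le1$, where $1\le j\le k$ and $c\ge1$. Then there are, each of size $\rho^{O(1)}N$ and rate $\beta+2/\rho$,
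\begin{enumerate}
\item[(a)] a $(j+t,c+2t)$-strategy for every $1\le t\le j$, and
\item[(b)] a $(j+1,c+3)$-strategy.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u=12\rho+7$ and $\theta=\rho u$. A \emph{block} now consists of $K\theta$ instances of the given strategy in disjoint windows. The new strategy places $O(\rho)$ blocks side by side and holds at most $u$ \emph{long} intervals above them. This gives the size bound.

Suppose that no instance in a block can be called. The colors that occur on fewer than $\theta$ intervals of the block touch fewer than $K\theta$ instances. Some instance avoids them all, and it shows at least $c$ colors. So at least $c$ colors occur on $\theta$ or more intervals of the block. A \emph{snapshot} records a set $C(B)$ of exactly $c$ such colors for every block $B$. It is \emph{valid} at a later time if, for every $B$, all colors of $C(B)$ occur in $B$.

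When the new strategy is called, it applies the first possible rule.
\begin{enumerate}
\item If some instance can be called, call it.
\item If there is no snapshot yet, or the latest one is not valid, \emph{rebuild}: take a new snapshot, delete the long intervals, and insert new ones as described below.
\item \emph{Toggle}, as described in part (b).
\end{enumerate}
A rebuild and the first toggle after it will together make at most $u$ updates. Let $X$ be the number of recolorings inside the instances. The instances make at most $\beta X+O(1)$ updates, so they suffer at most $2X+O(1)$ losses. At least $\theta$ of these losses occur between two consecutive snapshots. Hence rebuilds and first toggles make at most $2X/\rho+O(1)$ updates. For the rate, it remains to pay for the other toggles.

(a) We use blocks $B_1,\ldots,B_{K+1}$. The union of their recorded sets cannot grow $K+1$ times, so $C(B_i)\subseteq\bigcup_{i'<i}C(B_{i'})$ for some $i\ge2$. A rebuild inserts $t$ long intervals covering exactly $B_1,\ldots,B_{i-1}$ and $t$ covering exactly $B_i$. All of them share a point between $B_{i-1}$ and $B_i$. This takes at most $4t\le u$ updates, and the clique number is at most $\max\{j+t,2t\}=j+t$. While the snapshot is valid, the long intervals have $2t$ distinct colors outside $C(B_i)$. So the third rule is never reached.

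(b) We use two \emph{rows}, each of $6\rho+2$ consecutive blocks. Let $C_1$ and $C_2$ be the unions of the recorded sets in the two rows. A rebuild distinguishes three cases.

If $|C_1\cup C_2|\ge c+2$, it inserts one long interval covering both rows. If $C_1=C_2$ and this set has size $c+1$, it inserts one long interval for each row, and the two meet between the rows. In both cases a valid snapshot forces $c+3$ colors, so the third rule is not reached.

In the remaining case, $|C_1|=c$ or $|C_2|=c$. So all blocks of one row have the same recorded set $C$. The rebuild inserts a path of $6\rho+2$ long intervals, one covering each block of that row, with neighbors meeting between the blocks. A toggle replaces the two middle intervals by their union, or reverses this, in three updates with deletions first. The bound $2(6\rho+2)+3=u$ holds, and in all cases the clique number is at most $j+1$.

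We finish with the familiar parity argument for dynamic $2$-colorings (cf.~\cite{Barba}). Whenever the third rule is reached, the path avoids $C$ and at most $c+2$ colors are present. So the path is colored with two alternating colors. A toggle changes the parity of the distance between each of the $3\rho$ leftmost and each of the $3\rho$ rightmost long intervals. If another toggle follows without a rebuild in between, then one interval of every such pair has been recolored. Hence all $3\rho$ intervals on one side have been recolored. These toggles thus cost at most $1/\rho$ updates per recoloring of a long interval.
\end{proof}

\begin{theorem}\label{thm:add}
There is a constant $c_0$ with the following property. Let $k\ge2$, $0\le d\le k-1$, and $n\ge(kR)^{c_0(d+\log k)}$. Then every deterministic algorithm with amortized recourse $R$ needs at least $2k-1+d$ colors for intervals of clique number at most $k$.
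\end{theorem}
\begin{proof}
Suppose that $K<2k-1+d$. Start with the $(1,1)$-strategy. At most $\lceil\log k\rceil$ applications of Lemma~\ref{lem:step}(a) give a $(k-d,\,2(k-d)-1)$-strategy. Then $d$ applications of part (b) give a $(k,\,2k-1+d)$-strategy. Its size is $\rho^{O(d+\log k)}$, which is at most $n$ if $c_0$ is large enough. There are fewer than $k$ steps, so all rates are at most $2k/\rho=1/(2R)$.

The algorithm never shows $2k-1+d$ colors, so this strategy can be called forever. Its first $T$ updates force at least $2RT-O(1)$ recolorings, a contradiction.
\end{proof}

\begin{corollary}\label{cor:tight}
(i) For every constant $a<3$, no deterministic algorithm with polylogarithmic amortized recourse uses only $a\omega+o(\log n/\log\log n)$ colors.

(ii) There is a constant $c_1$ such that, for $k\ge2$, $R\ge k^{c_1}$, and $n\ge R^{c_1\log k}$, the smallest number of colors that a deterministic algorithm with amortized recourse $R$ can guarantee for clique number at most $k$ is
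\[
2k-1+\Theta\bigl(\min\{k,\log_R n\}\bigr).
\]
\end{corollary}
\begin{proof}
For (i), apply Theorem~\ref{thm:add} with $d=k-1$ and $k=\lfloor\gamma\log n/\log\log n\rfloor$, where $\gamma>0$ is a sufficiently small constant. It forces $ak+(3-a)k-2$ colors.

For the lower bound in (ii), take $d=\min\{k-1,\lfloor(\log_R n)/(4c_0)\rfloor\}$. If $c_1\ge4c_0$, then $d\ge1$ and $(kR)^{c_0(d+\log k)}\le R^{2c_0(d+\log k)}\le n$. For the upper bound, use Theorem~\ref{thm:small} with the parameter $\lfloor\sqrt R\rfloor$. Its recourse is $O(\sqrt R\,k^6)$, which is at most $R$ if $c_1$ is large enough.
\end{proof}

\section{Conclusions}

With polylogarithmic update time, the best asymptotic approximation factor for fully dynamic interval coloring is $2$, and the best accompanying additive term for deterministic algorithms is $\Theta(\log n/\log\log n)$. The exponent of the logarithm in our update time is large, and we did not optimize it. Questions that remain include (i) whether the amortized bound of Theorem~\ref{thm:main} can be made worst-case, (ii) whether randomization against an oblivious adversary reduces the additive term, and (iii) which factor is achievable for circular arcs.

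\end{document}
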